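\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Peak interpolation in $H^2_d$]{A short proof of peak interpolation\\ in the Drury-Arveson space}
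\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_d$ be the closure of the polynomials in the multiplier algebra of the Drury-Arveson space. We give a short and self-contained proof of the Clou\^atre-Davidson peak interpolation theorem for $\A_d$, with the sharp norm bound of Davidson and Hartz. The proof uses a nearest point problem in Hilbert space and an estimate on weakly null sequences, and it requires no information about the dual of any operator algebra. The same construction identifies $\A_d^*$ and $\A_d^{**}$.
\end{abstract}

\subjclass[2020]{47L30, 46E22, 47A13}
\keywords{Drury-Arveson space, multiplier algebra, peak interpolation, totally null sets, capacity}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

A continuous function on a closed Lebesgue null subset of the circle has a norm preserving extension in the disc algebra. This theorem of Rudin and Carleson \cite{Rudin56,Carleson57} was generalized by Bishop \cite{Bishop}, whose version applies to the ball algebra and its totally null sets \cite[Chapter 10]{Rudin}. For commuting row contractions, the role of the disc algebra is played by $\A_d$, the norm closure of the polynomials in the multiplier algebra $\M_d$ of the Drury-Arveson space. When $d\ge2$ the multiplier norm is not equivalent to the supremum norm, so Bishop's theorem gives no control over it.

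Clou\^atre and Davidson \cite[Theorem 9.5]{CD} proved that peak interpolation is nevertheless possible on every closed $\A_d$--totally null set, with a loss of a factor $1+\ep$ in the multiplier norm. They compute $\A_d^*$ from the structure of free semigroup algebras, analyze the extreme points of its unit ball, and apply Choquet theory. Davidson and Hartz \cite[Theorem 1.4]{DH} removed the $\ep$. They compute the dual by dilation theory, show that restriction to the set is a quotient map, and reach the sharp bound through $M$-ideals. Blecher and Clou\^atre \cite{BC} then found a brief deduction of the sharp theorem from the noncommutative peak interpolation theory of Hay and Blecher \cite{Hay,Blecher}, in which the work is done by general theorems on closed projections in the bidual of a C*-algebra. Both \cite{DH} and \cite{BC} cover many other spaces on the ball, and contain refinements that are not considered here.

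All of these proofs pass through the dual or bidual of an operator algebra. We show that this can be avoided. A nearest point problem in $H^2_d$ produces contractive multipliers which converge to the characteristic function of the given set. When a perturbation is cut off by these multipliers, its effect on the multiplier norm can be estimated in terms of supremum norms. Bishop's classical iteration then controls the multiplier norm as well, with no loss.

Each ingredient has a precedent. Potentials of energy minimizing measures were used by Carleson \cite{Carleson52} in the Dirichlet space, and by Chalmoukis and Hartz \cite{CH1} to show that sets of capacity zero are totally null for Dirichlet type spaces; peak interpolation is obtained there by quoting \cite{DH}. In \cite{CH2} the same authors introduce the notion of energy for $H^2_d$ that we use, and prove that its sets of capacity zero are exactly the totally null sets. The passage from a function $V$ of positive real part to $V/(1+V)$ goes back to Fatou \cite{Fatou}. Our norm estimate is of the kind used by Axler, Berg, Jewell and Shields \cite{ABJS} to find best compact approximants. Thus the theorems below are known, and the contribution is the direct route to them.

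Section \ref{S:prelim} collects the background. In Section \ref{S:cutoff} we construct the cutoff multipliers (Lemma \ref{L:cutoff}) and prove the norm estimate (Lemma \ref{L:estimate}).

Section \ref{S:peak} contains the main result, Theorem \ref{T:peak}. If $K\subset\bS_d$ is closed and $\A_d$--totally null, then each non-zero $f\in\rC(K)$ admits $\phi\in\A_d$ with
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\phi|_K=f$,
\item $|\phi(z)|<\sup_K|f|$ for all $z\in\ol{\bB_d}\setminus K$,
\item $\|\phi\|_{\A_d}=\sup_K|f|$.
\end{enumerate}
Apart from the four lemmas proved before it, the argument uses only textbook functional analysis.

In Section \ref{S:dual}, which is not needed for interpolation, the cutoff multipliers are used to recover the other central result of \cite{CD}: there is a commutative von Neumann algebra $\fW$ with $\A_d^{**}\simeq\M_d\oplus_\infty\fW$ and $\A_d^*\simeq\M_{d*}\oplus_1\fW_*$.

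%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

Fix an integer $d\ge1$, and write $\bB_d$ and $\bS_d$ for the open unit ball and the unit sphere of $\bC^d$. The space of complex Borel measures on $\bS_d$ is $M(\bS_d)$.

\subsection{The Drury-Arveson space and its multipliers}

The Hilbert space $H^2_d$ has reproducing kernel $k_w(z)=(1-\ip{z,w})^{-1}$ on $\bB_d$, and we denote its norm by $\|\cdot\|_2$. The monomials form an orthogonal basis with $\|z^\alpha\|_2^2=\alpha!/|\alpha|!$. A bounded sequence in $H^2_d$ is weakly null exactly when it tends to $0$ pointwise on $\bB_d$.

For $\phi\in\M_d$, the symbol $\|\phi\|$ always means the norm of the multiplication operator $M_\phi$. These operators form a weak-$*$ closed subalgebra of $B(H^2_d)$, with predual $\M_{d*}$. The multiplier norm dominates the supremum norm $\|\phi\|_\infty$, so functions in $\A_d$ are continuous on $\ol{\bB_d}$. We write $\|\cdot\|_K$ for the supremum norm on a set $K$.

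Put $M_j=M_{z_j}$. The norms of the monomials show that $M_j^*1=0$, and that $M_j^*p=\frac1n\partial_jp$ when $p$ is homogeneous of degree $n\ge1$. Euler's identity then gives $\sum_jM_jM_j^*\le I$, and therefore
\begin{equation}\label{e:linear}
 \|\ip{\cdot,\zeta}\|\le1\quad\text{for all }\zeta\in\bS_d .
\end{equation}
We also need one half of Arveson's formula for the essential norm of a multiplier \cite{Arv}. Its proof is short enough to include.

\begin{lemma}[Arveson]\label{L:ess}
If $\phi\in\A_d$ and $y_n\to0$ weakly in $H^2_d$, then
\[
 \|\phi y_n\|_2\le\|\phi\|_\infty\|y_n\|_2+o(1).
\]
\end{lemma}

\begin{proof}
For $p$ homogeneous of degree $n$, the formula for $M_j^*$ yields
\[
 (M_j^*M_i-M_iM_j^*)p=\frac1{n+1}(\delta_{ij}I-M_iM_j^*)p .
\]
These commutators are thus compact, and the images of the $M_j$ in the Calkin algebra generate a commutative unital C*-algebra. Each of its characters sends $(M_1,\dots,M_d)$ to some $w\in\ol{\bB_d}$, and hence sends $M_\phi$ to $\phi(w)$. So the distance from $M_\phi$ to the compact operators is at most $\|\phi\|_\infty$. Finally, compact operators take weakly null sequences to norm null sequences.
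\end{proof}

The following more precise statement \cite[Theorem 5.7]{Arv} will be used only in Section \ref{S:dual}.

\begin{theorem}[Arveson]\label{T:toeplitz}
The unital C*-algebra $\T_d$ generated by $M_1,\dots,M_d$ contains the compact operators, and they form the kernel of a $*$-homomorphism of $\T_d$ onto $\rC(\bS_d)$ which takes $M_j$ to $z_j$.
\end{theorem}

\subsection{Polar sets and totally null sets}\label{SS:polar}

We work with the sets of capacity zero from \cite{CH2}, but we need only their definition.

\begin{defn}
A probability measure $\nu$ on $\bS_d$ has \emph{finite energy} if there is a constant $C$ such that
\begin{equation}\label{e:energy}
 \Big|\int p\,d\nu\Big|\le C\|p\|_2\quad\text{for all polynomials }p .
\end{equation}
A set $K\subset\bS_d$ is \emph{polar} if it is closed and supports no probability measure of finite energy.
\end{defn}

Evidently, closed subsets of polar sets are polar.

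A measure on $\bS_d$ is \emph{$\A_d$--Henkin} if its integration functional on $\A_d$ extends to an element of $\M_{d*}$. A closed set $K$ is \emph{$\A_d$--totally null} if $|\mu|(K)=0$ for all such measures $\mu$. The original definition \cite[Definition 5.5]{CD} asks instead that every measure on $K$ induce a functional in the summand of $\A_d^*$ complementary to $\M_{d*}$.

With either definition, \emph{closed $\A_d$--totally null sets are polar}. Indeed, if $\nu$ has finite energy, then there is $v\in H^2_d$ with $\int\phi\,d\nu=\ip{M_\phi1,v}$ for $\phi\in\A_d$. This is a non-zero element of $\M_{d*}$, so both definitions prevent $\nu$ from being supported on $K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cutoff multipliers}\label{S:cutoff}

We begin by approximating the characteristic function of a polar set by contractive multipliers. This is how the smallness of the set enters the proof.

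\begin{lemma}\label{L:cutoff}
Let $K\subset\bS_d$ be a non-empty polar set. Then, there is a sequence $\{u_n\}_n\subset\A_d$ such that
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\|u_n\|\le1$,
\item $u_n\to1$ uniformly on $K$, and $u_n\to0$ uniformly on compact subsets of $\ol{\bB_d}\setminus K$,
\item $\|u_nx\|_2\to0$ for every $x\in H^2_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<r<1$. As $\mu$ ranges over the probability measures on $K$, the vectors $\int k_{r\zeta}\,d\mu(\zeta)$ form a weakly compact convex subset of $H^2_d$. Let $v_r=\int k_{r\zeta}\,d\mu_r(\zeta)$ be its element of least norm, and put $m_r=\|v_r\|_2\ge v_r(0)=1$. The set contains $k_{r\zeta}$ for each $\zeta\in K$, so minimality gives
\begin{equation}\label{e:min}
 \re v_r(r\zeta)=\re\ip{v_r,k_{r\zeta}}\ge m_r^2\quad\text{for }\zeta\in K .
\end{equation}
For every polynomial $p$ we have
\[
 \Big|\int p(r\zeta)\,d\mu_r(\zeta)\Big|=|\ip{p,v_r}|\le m_r\|p\|_2 .
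\]
If $m_r$ were bounded along a sequence $r\to1$, then a weak-$*$ cluster point of the corresponding $\mu_r$ would have finite energy. Hence $m_r\to\infty$ as $r\to1$.

Define
\[
 V_r(z)=\frac{v_r(rz)}{m_r}=\frac1{m_r}\int_K\frac{d\mu_r(\zeta)}{1-r^2\ip{z,\zeta}} .
\]
By \eqref{e:linear}, the integrand is a continuous $\A_d$-valued function of $\zeta$. Each of its values is the inverse of an operator with positive real part, and so has positive real part itself. Thus $V_r\in\A_d$ and $\re\ip{V_ry,y}\ge0$ for all $y\in H^2_d$. For large $c>0$ it follows that
\[
 \|c-(1+V_r)\|^2\le c^2-2c+\|1+V_r\|^2<c^2,
\]
so $1+V_r$ is invertible in $\A_d$. Put $u_r=V_r/(1+V_r)$. Writing $x\in H^2_d$ as $(1+V_r)y$, we find
\begin{equation}\label{e:firm}
 \|u_rx\|_2^2=\|V_ry\|_2^2\le\re\ip{V_ry,y+V_ry}=\re\ip{u_rx,x} .
\end{equation}
In particular, $\|u_r\|\le1$.

On $K$ we have $\re V_r\ge m_r$ by \eqref{e:min}, whence $|1-u_r|=|1+V_r|^{-1}\le1/m_r$. For $z\in\ol{\bB_d}$ and $\zeta\in K$ we have $\re(1-r^2\ip{z,\zeta})\ge r^2|z-\zeta|^2/2$. Therefore, if $z\notin K$, then $\re V_r(z)\ge0$ and
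\[
 |u_r(z)|\le|V_r(z)|\le\frac{2}{m_r\,r^2\dist(z,K)^2} .
\]
This proves (i) and (ii) along any sequence $r\to1$. They imply that $u_rx\to0$ weakly, and then \eqref{e:firm} gives (iii).
\end{proof}

Next, we measure the effect of adding $bu_n$ to a multiplier $a$. The point of the second inequality is that the multiplier norm of $b$ does not appear in it.

\begin{lemma}\label{L:estimate}
Let $K$ and $\{u_n\}_n$ be as in Lemma $\ref{L:cutoff}$, and let $a,b\in\A_d$. Then
\begin{align}
 \limsup_{n\to\infty}\|a+bu_n\|_\infty&\le\max\{\|a\|_\infty,\ \|a\|_K+\|b\|_K\},\label{e:sup}\\
 \limsup_{n\to\infty}\|a+bu_n\|&\le\max\{\|a\|,\ \|a\|_\infty+\|b\|_\infty\}.\label{e:mult}
\end{align}
\end{lemma}

\begin{proof}
Given $\ep>0$, we have $|a|+|b|<\|a\|_K+\|b\|_K+\ep$ on an open neighbourhood of $K$ in $\ol{\bB_d}$, and $u_n\to0$ uniformly on its complement. Since $|u_n|\le1$, this proves \eqref{e:sup}.

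For \eqref{e:mult}, choose unit vectors $x_n$ with $\|(a+bu_n)x_n\|_2\ge\|a+bu_n\|-1/n$. After passing to a subsequence, we may assume that the upper limit is a limit and that $x_n=x+y_n$ with $y_n\to0$ weakly. Then $\|y_n\|_2^2\to1-\|x\|_2^2$. The sequence $u_ny_n$ is bounded and tends to $0$ pointwise, so it is weakly null. Hence $w_n=ay_n+bu_ny_n$ is weakly null, and two applications of Lemma \ref{L:ess} give
\[
 \|w_n\|_2\le(\|a\|_\infty+\|b\|_\infty)\|y_n\|_2+o(1).
\]
Now $(a+bu_n)x_n=ax+w_n+bu_nx$, where $\|bu_nx\|_2\to0$ and $\ip{ax,w_n}\to0$. Consequently
\begin{align*}
 \|(a+bu_n)x_n\|_2^2&=\|ax\|_2^2+\|w_n\|_2^2+o(1)\\
 &\le\|a\|^2\|x\|_2^2+(\|a\|_\infty+\|b\|_\infty)^2(1-\|x\|_2^2)+o(1),
\end{align*}
and \eqref{e:mult} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Peak interpolation in $\A_d$}\label{S:peak}

In view of \eqref{e:mult}, it will be enough to have approximate interpolants with control of the supremum norm. These are supplied by a classical argument.

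\begin{lemma}\label{L:dense}
Let $K\subset\bS_d$ be a non-empty polar set, let $h\in\rC(K)$ with $\|h\|_K<\delta$, and let $\ep>0$. Then, there is $b\in\A_d$ with $\|b-h\|_K<\ep$ and $\|b\|_\infty<\delta$.
\end{lemma}

\begin{proof}
Suppose that a complex measure $\mu$ on $K$ annihilates $\A_d$. For each non-empty closed $L\subset K$, Lemma \ref{L:cutoff} shows that $\chi_L$ is the pointwise limit of a bounded sequence in $\A_d$, so $\mu(L)=0$. Thus $\mu=0$, and $\A_d|_K$ is dense in $\rC(K)$ by the Hahn-Banach theorem. Choose $g\in\A_d$ with $\|g-h\|_K<\ep$ and $\|g\|_K<\delta$. By \eqref{e:sup} with $a=0$, we may take $b=gu_n$ for large $n$.
\end{proof}

We come to the main result. It contains \cite[Theorem 9.5]{CD}, where the function $f=0$ must likewise be excluded because of the strict inequality. The iteration follows the pattern of Bishop's \cite{Bishop}; see also \cite[Theorem 10.3.1]{Rudin} and \cite[Theorem 9.3]{CD}.

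\begin{theorem}\label{T:peak}
Let $K\subset\bS_d$ be a polar set; in particular, $K$ may be any closed $\A_d$--totally null set. Then, each non-zero $f\in\rC(K)$ admits $\phi\in\A_d$ with
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\phi|_K=f$,
\item $|\phi(z)|<\|f\|_K$ for all $z\in\ol{\bB_d}\setminus K$,
\item $\|\phi\|=\|f\|_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\|f\|_K=1$ and put $t_j=2^{-j}/10$. We construct $\phi_j\in\A_d$ for $j\ge0$ so that
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\|\phi_j-(1-10t_j)f\|_K<t_j$,
\item $\|\phi_j\|_\infty<1-6t_j$,
\item $\|\phi_j\|<1$,
\item $\|\phi_{j+1}-\phi_j\|<6t_j$,
\item $|\phi_{j+1}(z)-\phi_j(z)|<3t_j$ whenever $z\in\ol{\bB_d}$ and $\dist(z,K)\ge t_j$.
\end{enumerate}
The function $\phi_0=0$ satisfies (a), (b) and (c). Suppose that $\phi_j$ does, write $t=t_j$, and let $h=(1-5t)f-\phi_j|_K$. By (a),
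\[
 \|\phi_j\|_K<1-9t\quad\text{and}\quad\|h\|_K<6t .
\]
Lemma \ref{L:dense} provides $b\in\A_d$ with $\|b-h\|_K<t/2$ and $\|b\|_\infty<6t$. By Lemmas \ref{L:cutoff} and \ref{L:estimate},
\begin{align*}
 \lim_n\|\phi_j+bu_n-(1-5t)f\|_K&=\|b-h\|_K<t/2,\\
 \limsup_n\|\phi_j+bu_n\|_\infty&<\max\{1-6t,\ (1-9t)+6t\}=1-3t,\\
 \limsup_n\|\phi_j+bu_n\|&<\max\{1,\ (1-6t)+6t\}=1,\\
 \limsup_n\|bu_n\|&\le\|b\|_\infty<6t,
\end{align*}
and $bu_n\to0$ uniformly where $\dist(z,K)\ge t$. Since $t_{j+1}=t/2$, taking $\phi_{j+1}=\phi_j+bu_n$ with $n$ large gives (d) and (e), along with (a), (b) and (c) for $j+1$.

By (d), the sequence $\{\phi_j\}_j$ converges to some $\phi\in\A_d$. We have $\phi|_K=f$ by (a), and then $\|\phi\|=1$ by (c). If $z\in\ol{\bB_d}\setminus K$, choose $j$ with $t_j\le\dist(z,K)$. Then (b) and (e) give
\[
 |\phi(z)|<1-6t_j+\sum_{i\ge j}3t_i=1 .\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
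\section{The dual space of $\A_d$}\label{S:dual}

In this section we derive \cite[Theorem 4.2 and Corollary 4.3]{CD} from Lemma \ref{L:cutoff}. As in \cite{DH,BC}, we view $\A_d$ inside $\T_d$. Since the summands are described through polar sets, no theory of Henkin measures is required.

The bidual of a C*-algebra is the direct sum of the biduals of an ideal and of the quotient. Theorem \ref{T:toeplitz} therefore gives
\[
 \T_d^{**}=B(H^2_d)\oplus\rC(\bS_d)^{**},
\]
where $\phi\in\A_d$ corresponds to $(M_\phi,\phi|_{\bS_d})$. As a dual operator algebra, $\A_d^{**}$ is the weak-$*$ closure of $\A_d$ in $\T_d^{**}$ \cite[Section 2.5]{BLM}. Bounded Borel functions on $\bS_d$ are regarded as elements of $\rC(\bS_d)^{**}=M(\bS_d)^*$.

Let $\fN$ consist of the measures $\mu\in M(\bS_d)$ with $|\mu|(K)=0$ for every polar set $K$, and let $\fS$ consist of those concentrated on a countable union of polar sets. Splitting $\mu$ along a countable union of polar sets of largest $|\mu|$-measure shows that $M(\bS_d)=\fN\oplus_1\fS$. Define
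\[
 \fW=\ol{\operatorname{span}}^{\,w*}\{\chi_K:K\text{ is polar}\}\subset\rC(\bS_d)^{**}.
\]
These projections are closed under products, so $\fW$ is a commutative von Neumann algebra. Let $q$ be its unit. By regularity, the preannihilator of $\fW$ is $\fN$. Hence $\fW=\fN^\perp$, and $\fW_*=\fS$ isometrically.

We need one fact about $\fN$. It rests on the observation, also used in \cite{CH2}, that restricting a positive measure does not increase its energy.

\begin{lemma}\label{L:ae}
Let $\mu\in\fN$, and let $p_n$ be polynomials with $\sum_n\|p_n\|_2<\infty$. Then $p_n\to0$ almost everywhere with respect to $|\mu|$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure satisfying \eqref{e:energy}. For a Borel set $B\subset\bS_d$ and $0<r<1$, put $v_{B,r}=\int_Bk_{r\zeta}\,d\nu(\zeta)$. Applying \eqref{e:energy} to $p(r\,\cdot)$ shows that $\|v_{\bS_d,r}\|_2\le C$. Since the kernel has positive real part,
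\[
 \|v_{B,r}\|_2^2=\int_B\int_B\re k_{r\zeta}(r\eta)\,d\nu(\zeta)\,d\nu(\eta)\le\|v_{\bS_d,r}\|_2^2\le C^2 .
\]
Thus $|\int_Bp\,d\nu|=\lim_{r\to1}|\ip{p,v_{B,r}}|\le C\|p\|_2$ for every polynomial $p$ and every $B$, whence $\int|p|\,d\nu\le4C\|p\|_2$. It follows that $\sum_n|p_n|$ is $\nu$-integrable, so the Borel set $E=\{\zeta\in\bS_d:p_n(\zeta)\not\to0\}$ is $\nu$-null. As $\nu$ was arbitrary, all compact subsets of $E$ are polar, and $|\mu|(E)=0$ by regularity.
\end{proof}

\begin{theorem}\label{T:bidual}
The map $\phi\mapsto(\phi,q\phi)$ extends to a completely isometric, weak-$*$ homeomorphic algebra isomorphism of $\A_d^{**}$ onto $\M_d\oplus_\infty\fW$.
\end{theorem}

\begin{proof}
The first coordinate defines a weak-$*$ continuous, completely contractive homomorphism $\pi:\A_d^{**}\to\M_d$. We claim that $\ker\pi=0\oplus\fW$.

If $K$ is polar, then its cutoff multipliers converge weak-$*$ to $(0,\chi_K)$, by Lemma \ref{L:cutoff} and dominated convergence. So $0\oplus\fW$ lies in $\A_d^{**}$, and hence in $\ker\pi$. Conversely, let $(0,y)$ belong to the unit ball of $\A_d^{**}$ and let $\mu\in\fN$. By Goldstine's theorem, $(0,y(\mu))$ lies in the weak closure, and so in the norm closure, of the convex set
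\[
 \Big\{\Big(p,\int p\,d\mu\Big):p\text{ is a polynomial},\ \|p\|\le1\Big\}\subset H^2_d\oplus\bC .
\]
We can thus choose polynomials with $\|p_n\|_\infty\le1$, $\|p_n\|_2\le2^{-n}$ and $\int p_n\,d\mu\to y(\mu)$. Lemma \ref{L:ae} and dominated convergence give $y(\mu)=0$. Hence $y\in\fN^\perp=\fW$, as claimed.

The central projection $e=(0,q)$ of $\T_d^{**}$ is therefore the unit of the ideal $\ker\pi$. Consequently
\[
 \A_d^{**}=(1-e)\A_d^{**}\oplus_\infty\fW,
\]
and $\pi$ is injective on the first summand. Let $F$ be a contractive matrix over $\M_d$. Its Fej\'er means are matrices of polynomials which converge to $F$ weak-$*$. They are contractive, being averages of the unitarily equivalent multipliers $F(e^{i\theta}\,\cdot)$. If $X$ is a weak-$*$ cluster point of these means in the matrices over $\A_d^{**}$, then $(1-e)X$ is a contraction which $\pi$ sends to $F$. So $\pi$ maps the first summand completely isometrically onto $\M_d$. The resulting isomorphism onto $\M_d\oplus_\infty\fW$ is a weak-$*$ continuous surjective isometry, and hence a weak-$*$ homeomorphism.
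\end{proof}

Let $\A_{d,0}^m$ be the closed ideal of functions in $\A_d$ with no Taylor terms of degree less than $m$. Following \cite{CD}, a functional on $\A_d$ is called \emph{singular} if restricting it to any of these ideals preserves its norm.

\begin{corollary}\label{C:dual}
We have $\A_d^*\simeq\M_{d*}\oplus_1\fW_*$ completely isometrically. More precisely, each $\Phi\in\A_d^*$ has a unique representation
\[
 \Phi(\phi)=\Psi(\phi)+\int\phi\,d\mu\quad\text{with }\Psi\in\M_{d*}\text{ and }\mu\in\fS .
\]
Moreover, $\|\Phi\|=\|\Psi\|+\|\mu\|$, and integration against $\mu$ is singular.
\end{corollary}

\begin{proof}
Since $q\chi_K=\chi_K$ for polar $K$, we have $(q\phi)(\mu)=\int\phi\,d\mu$ for $\mu\in\fS$. All but the last assertion now follow by taking preduals in Theorem \ref{T:bidual}. The cutoff multipliers of a polar set satisfy $\|u_n\|_2\to0$, so deleting their terms of degree less than $m$ changes them by $o(1)$ in the multiplier norm. Hence $0\oplus\fW$ lies in the weak-$*$ closure of $\A_{d,0}^m$ in $\A_d^{**}$, which is the bidual of that ideal. Integration against $\mu$ therefore has norm $\|\mu\|$ on $\A_{d,0}^m$.
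\end{proof}

\end{document}
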